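\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title{An elementary solution to the Generic Point Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ben Yaacov, Melleray, and Tsankov that a metrizable universal minimal flow of a Polish group has a comeager orbit. It uses neither Rosendal's criterion, nor near ultrafilters, nor the Samuel compactification. The same argument shows that a minimal metrizable flow with only meager orbits has a non-metrizable minimal almost one-to-one extension, which implies Zucker's theorem that its universal highly proximal extension is non-metrizable.
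\end{abstract}

\section{Introduction}

Let $G$ be a Polish group. By a \emph{$G$-flow} we mean a nonempty compact Hausdorff space on which $G$ acts continuously, and by a \emph{$G$-map} a continuous equivariant map. A flow is \emph{minimal} when it has no proper subflow, or equivalently when all of its orbits are dense. Every flow has a minimal subflow by Zorn's lemma, and every $G$-map into a minimal flow is onto. The \emph{universal minimal flow} $M(G)$ is the minimal flow, unique up to isomorphism, which has a $G$-map to each minimal flow.

The Generic Point Problem of Angel, Kechris, and Lyons \cite{AKL} was settled by Zucker \cite{Z1} for closed subgroups of $S_\infty$, and in general by Ben Yaacov, Melleray, and Tsankov \cite{BYMT}.

\begin{theorem}
\label{Main}
If $G$ is Polish and $M(G)$ is metrizable, then some orbit of $M(G)$ is comeager.
\end{theorem}

The proof in \cite{BYMT}, which is also the one given in Melleray's recent text \cite{M}, studies convergent sequences in the Samuel compactification of $G$ by means of a topometric structure. It then uses a retraction onto $M(G)$ to verify a criterion of Rosendal for the existence of a comeager orbit. Zucker \cite{Z2} found a second proof, which starts from a minimal metrizable flow $X$ whose orbits are all meager. He extracts from Rosendal's criterion a uniformly separated sequence of open subsets of $X$, builds a flow out of near ultrafilters, and uses unions of the open sets to show that this flow is non-metrizable. He also identifies it with the universal highly proximal extension of $X$, so that this extension is non-metrizable too. Another construction of the same extension, as the spectrum of a lattice of Borel functions modulo meager sets, is due to Le Boudec and Tsankov \cite{LBT}.

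We keep Zucker's plan of going through a separated sequence of open sets, but dispense with both of his tools. The open sets are read off from the orbit of one point, chosen to avoid countably many boundaries. The non-metrizable flow is any minimal subflow of the closure of a graph. This gives a somewhat stronger result. Call a $G$-map between minimal flows \emph{almost one-to-one} if one of its fibers is a singleton.

\begin{theorem}
\label{Strong}
Let $G$ be Polish, and let $X$ be a minimal metrizable $G$-flow in which every orbit is meager. Then there is an almost one-to-one $G$-map $\pi\colon Y\to X$, where $Y$ is a minimal flow which is not sequentially compact. In particular, $Y$ and $M(G)$ are non-metrizable.
\end{theorem}

Section \ref{Sec:Flow} constructs $Y$ and proves Theorem \ref{Main}. Section \ref{Sec:HP} checks that $\pi$ is almost one-to-one and deduces the statement about highly proximal extensions. We use the Baire category theorem and two other textbook facts.
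\begin{itemize}
\item A Polish group has a compatible right-invariant metric \cite[9.1]{K}.
\item In a minimal metrizable flow of a Polish group, each orbit is meager or comeager. (Orbits are analytic, so they have the Baire property \cite[21.6]{K}, and the topological zero-one law \cite[8.46]{K} applies.)
\end{itemize}

Several of our ingredients are borrowed. Closing up a graph is the classical way to obtain almost one-to-one extensions; see the semicocycle extensions in \cite{FK}. The flow of Lipschitz functions on $G$ is standard and is used for instance in \cite{JZ}. Our functions $f_S$ are truncations of the semicontinuous distances along orbits considered in \cite{LBT}. The splitting of a sequence into even and odd terms appears in \cite{BYMT}, as does the passage from a meager orbit $Gx$ to a nowhere dense set $Ux$.

\section{The flow $Y$ and proof of Theorem \ref{Main}}
\label{Sec:Flow}

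Fix a compatible right-invariant metric $d$ on $G$. Put $\|g\| = d(g,1)$ and $U_r = \{g\in G: \|g\|<r\}$. Right invariance gives $\|g^{-1}\| = \|g\|$, $\|gh\|\leq \|g\|+\|h\|$, and $d(g,h) = \|gh^{-1}\|$. Throughout, $X$ is a minimal metrizable $G$-flow.

\begin{defin}
Let $r>0$. A sequence $(A_n)_{n<\omega}$ of nonempty open subsets of $X$ is \emph{$r$-separated} if the sets $U_rA_n$ are pairwise disjoint.
\end{defin}

Suppose for now that such a sequence is given. For $S\subseteq\omega$, let $A_S = \bigcup_{n\in S}A_n$, and define $f_S\colon X\to[0,r]$ by
\[
f_S(x) = \sup\big(\{0\}\cup\{r-\|g\| : gx\in A_S\}\big).
\]
This function equals $r$ on $A_S$ and vanishes outside $U_rA_S$; in particular it vanishes on $A_n$ when $n\notin S$. It need not be continuous, but it is Lipschitz along orbits. Indeed, if $gx\in A_S$, then $(gh^{-1})hx\in A_S$, so $f_S(hx)\geq f_S(x)-\|h\|$. It follows that $g\mapsto f_S(gx)$ is $1$-Lipschitz on $(G,d)$ for every $x\in X$.

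Let $L$ be the compact space of all $1$-Lipschitz functions $G\to[0,r]$, with the topology of pointwise convergence. As $d$ is right-invariant, $G$ acts on $L$ by $(hu)(g) = u(gh)$. The action is continuous, since
\[
|u(gh)-u_0(gh_0)|\leq d(gh,gh_0)+|u(gh_0)-u_0(gh_0)|.
\]
So $X\times L^{\mathcal{P}(\omega)}$ is a $G$-flow. We write $\pi(y)\in X$ and $y_S\in L$ for the coordinates of a point $y$ of this product.

\begin{defin}
\label{Def:Y}
Define the equivariant map $\Phi\colon X\to X\times L^{\mathcal{P}(\omega)}$ by $\pi(\Phi(x)) = x$ and $\Phi(x)_S(g) = f_S(gx)$. Let $Y$ be any minimal subflow of $\overline{\Phi(X)}$.
\end{defin}

From now on $\pi$ is restricted to $Y$. It maps $Y$ onto $X$ because $X$ is minimal. Each $y\in Y$ is the limit of a net $\Phi(x_i)$, and then $x_i\to\pi(y)$. Hence
\begin{equation}
\label{Key}
y_S(g) = f_S(g\pi(y))\quad\text{whenever $f_S$ is continuous at $g\pi(y)$.}
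\end{equation}

\begin{prop}
\label{NotSeq}
The flow $Y$ is not sequentially compact.
\end{prop}

\begin{proof}
Choose $y^n\in Y$ with $\pi(y^n)\in A_n$. Each $f_S$ is constant on the open set $A_n$, so by \eqref{Key}, $y^n_S(1)$ is $r$ if $n\in S$ and $0$ otherwise. Given $n_0<n_1<\cdots$, take $S = \{n_0,n_2,n_4,\dots\}$. Then $y^{n_k}_S(1)$ alternates between $r$ and $0$, so $(y^{n_k})_k$ does not converge.
\end{proof}

It remains to find a separated sequence.

\begin{prop}
\label{Separated}
If every orbit of $X$ is meager, then $X$ has an $r$-separated sequence for some $r>0$.
\end{prop}

\begin{proof}
Let $\mathcal{B}$ be a countable base of nonempty open subsets of $X$. The boundary of an open set is nowhere dense, so we can fix $x\in X$ lying on the boundary of none of the sets $U_sA$, where $s>0$ is rational and $A\in\mathcal{B}$.

Cover $Gx$ by closed nowhere dense sets $F_k$, $k<\omega$. The closed sets $\{g: gx\in F_k\}$ cover $G$, so one of them contains $hU_s$ for some $h\in G$ and rational $s>0$. Then $U_sx\subseteq h^{-1}F_k$ is nowhere dense.

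We choose sets $A_n\in\mathcal{B}$ disjoint from $U_sx$ by recursion. Suppose $A_m$ has been chosen for all $m<n$. As $U_s$ is symmetric, $x\notin U_sA_m$, and so $x\notin\overline{U_sA_m}$ by the choice of $x$. Thus the open set $X\setminus\bigcup_{m<n}\overline{U_sA_m}$ is nonempty. Since $U_sx$ is nowhere dense, this open set contains some $A_n\in\mathcal{B}$ disjoint from $U_sx$.

We have $U_sA_m\cap A_n = \emptyset$ whenever $m<n$, so the sequence is $s/2$-separated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose $X = M(G)$ is metrizable and has no comeager orbit. Then all of its orbits are meager, so Propositions \ref{Separated} and \ref{NotSeq} give a minimal flow $Y$ which is not sequentially compact. But $Y$ is a continuous image of the sequentially compact space $M(G)$, a contradiction.
\end{proof}

\section{Almost one-to-one and highly proximal extensions}
\label{Sec:HP}

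A $G$-map $\varphi\colon Z\to X$ between minimal flows is \emph{highly proximal} if each nonempty open subset of $Z$ contains a fiber of $\varphi$. Almost one-to-one maps are highly proximal: if $\{z\}$ is a fiber, then so is $\{gz\}$ for each $g\in G$, and $Gz$ is dense. The \emph{universal highly proximal extension} of Auslander and Glasner \cite{AG} is the highly proximal map $\widehat{X}\to X$ which factors through every highly proximal $Z\to X$ by way of a $G$-map $\widehat{X}\to Z$.

\begin{prop}
\label{AlmostOneOne}
The map $\pi\colon Y\to X$ from Definition \ref{Def:Y} is almost one-to-one.
\end{prop}

\begin{proof}
For $0\leq t<r$, the set $\{f_S>t\} = U_{r-t}A_S$ is open, so each $f_S$ is lower semicontinuous. In particular, the set $C$ of continuity points of $f_\omega$ is comeager, as it contains every point that avoids the boundaries of the sets $\{f_\omega>t\}$ with $t$ rational. Because $U_rA_S$ and $U_rA_{\omega\setminus S}$ are disjoint, we have $f_S = f_\omega-f_{\omega\setminus S}$. So $f_S$ is also upper semicontinuous, hence continuous, at each point of $C$.

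Let $D\subseteq G$ be countable and dense, and pick $x\in\bigcap_{g\in D}g^{-1}C$. If $y\in\pi^{-1}(\{x\})$, then \eqref{Key} gives $y_S(g) = f_S(gx)$ for all $S\subseteq\omega$ and $g\in D$. Since each $y_S$ is continuous on $G$, this determines $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Strong}]
Build $Y$ from the sequence given by Proposition \ref{Separated}, and apply Propositions \ref{NotSeq} and \ref{AlmostOneOne}. As $M(G)$ maps onto $Y$, it is not sequentially compact either.
\end{proof}

The map $\pi$ is highly proximal, so $\widehat{X}$ also maps onto $Y$. We thus recover the remaining part of the main result of \cite{Z2}.

\begin{cor}
If $G$ is Polish and $X$ is a minimal metrizable $G$-flow in which every orbit is meager, then $\widehat{X}$ is not sequentially compact, and hence not metrizable.\qed
\end{cor}

\end{document}
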